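# The number of star operations on a Noetherian domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Noetherian domains that have finitely many star operations, completing a problem of Houston, Mimouni and Park. We also classify those that have countably infinitely many; every other Noetherian domain has at least $2^{\aleph_0}$. In dimension one we find the exact cardinality whenever it is infinite. Finally, we prove Spirito's conjectures on the growth of the number of star operations, in the stronger form of an asymptotic formula that is uniform in the ring.

## 1. Introduction

A *star operation* on a domain $R$ is a closure operation $I\mapsto I^*$ on the nonzero fractional ideals such that $R^*=R$ and $(uI)^*=uI^*$ for all nonzero $u$ in the fraction field. Let $\operatorname{Star}(R)$ be the set of star operations and $\bar R$ the normalization of $R$.

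### Previous results

A Noetherian domain has exactly one star operation if and only if it is Gorenstein of dimension at most one [Ba, Ma]. Houston, Mimouni and Park [HMP1] asked when $\operatorname{Star}(R)$ is finite. They showed that it is infinite if $\dim R\ge2$, and that in dimension one
$$|\operatorname{Star}(R)|=\prod_{\mathfrak m\in\operatorname{Max}R}|\operatorname{Star}(R_{\mathfrak m})| \tag{1}$$
(see also [S4, Theorem 5.4]). They also showed that, for one-dimensional local $R$, a finite residue field together with a finite normalization suffices for finiteness. Houston and Park [HP] characterized finiteness when the residue field is infinite. To my knowledge the case of finite residue fields has remained open; see the account in [Mi].

Spirito [S1] reduced the counting problem, when $\bar R$ is finite, to Artinian rings. In [S2] he studied local domains with residue field $\mathbb F_q$ and conductor $R:\bar R=\mathfrak m$. Put $n=\dim_{\mathbb F_q}\bar R/\mathfrak m$. He conjectured that, for a fixed splitting type of $\bar R/\mathfrak m$, the quantity $\log_q\log_2|\operatorname{Star}(R)|$ has a limit as $q\to\infty$, and that the limit depends only on $n$. He proved this for $n\le4$ and found the limit when $\bar R/\mathfrak m$ is a field. In general he placed the lower and upper limits between $\lfloor (n-3)/2\rfloor$ and $\lfloor (n-1)^2/4\rfloor$.

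### Results

For a one-dimensional Cohen–Macaulay local ring $(R,\mathfrak m,k)$ with finite normalization, the *Drozd–Roiter conditions* are:

**(DR)** The $R$-module $\bar R$ is generated by at most three elements, and $\mathfrak m\bar R/\mathfrak m$ is cyclic.

They hold if and only if $R$ has finitely many indecomposable maximal Cohen–Macaulay modules (Drozd–Roiter, Green–Reiner, Wiegand, Çimen; see [LW, Chapter 4]). Write $e(R)$ for the multiplicity.

**Theorem A.** *Let $(R,\mathfrak m,k)$ be a one-dimensional Noetherian local domain that is not Gorenstein.*

1. *If $\bar R$ is finite over $R$, and either $k$ is finite or (DR) holds, then $\operatorname{Star}(R)$ is finite.*
2. *If $\bar R$ is not finite over $R$, $e(R)=3$, and the ring $\mathfrak m:\mathfrak m$ is not local, then $|\operatorname{Star}(R)|=\aleph_0$.*
3. *In every other case, $|\operatorname{Star}(R)|=2^{\max(|k|,\aleph_0)}$.*

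Case 2 occurs over every field: by Lech's theorem [Le], $k[[x,y,z]]/(xy,yz,z^2)$ is the completion of a Noetherian local domain.

**Theorem B.** *Let $R$ be a Noetherian domain that is not a field. Then $\operatorname{Star}(R)$ is at most countable if and only if $\dim R=1$, all but finitely many $R_{\mathfrak m}$ are Gorenstein, and the remaining $R_{\mathfrak m}$ fall under case 1 or 2 of Theorem A. It is finite if and only if, in addition, case 2 does not occur. If it is uncountable, it has at least $2^{\aleph_0}$ elements.*

**Corollary C.** *A one-dimensional Noetherian local domain $R$ has finitely many star operations if and only if it is Gorenstein or has finitely many isomorphism classes of ideals. If $1<|\operatorname{Star}(R)|<\infty$, then $\bar R$ is finite over $R$ and every overring of $R$ has finitely many star operations.*

The last assertion is the qualitative part of a conjecture from [HMP2], whose quantitative form was disproved in [S3].

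**Theorem D.** *Let $(R,\mathfrak m,\mathbb F_q)$ be a one-dimensional Noetherian local domain with $R:\bar R=\mathfrak m$. Put $B=\bar R/\mathfrak m$ and suppose $n=\dim_{\mathbb F_q}B\ge5$. As $q^n\to\infty$, uniformly in $R$,*
$$\log_2|\operatorname{Star}(R)|=(1+o(1))\,\frac{q-1}{|B^\times|}\binom{n}{\lfloor n/2\rfloor}_q .$$
*In particular, for fixed $n\geq 5$ and $q\to\infty$, we have $\log_2|\operatorname{Star}(R)|\sim q^{\lfloor n^2/4\rfloor-n+1}$.*

Together with the known cases $n\le4$, this proves Conjectures 1 and 2 of [S2]. The hypothesis $n\ge5$ is necessary: by a count of White, quoted in [S3], $\mathbb F_q+X^4\mathbb F_q[[X]]$ has $2^{2q+1}+2^{q+1}+2$ star operations.

For infinite $k$, the boundary between finite and infinite in Theorem A is a different form of the theorem of [HP]. The new parts of Theorem A are the classification for finite $k$ and the determination of the infinite cardinalities for every $k$.

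## 2. Lattices and independent families

### Passing to the completion

Let $R$ be a one-dimensional Cohen–Macaulay local ring with total quotient ring $Q$. A *fractional ideal* is a finitely generated $R$-submodule $I\subseteq Q$ with $QI=Q$. Star operations are defined as before, with $u\in Q^\times$.

The map $I\mapsto I\hat R$ is an order isomorphism on fractional ideals, and $I$ is principal exactly when $I\hat R$ is. Hence $Q(\hat R)^\times=Q^\times\hat R^\times$, and $\operatorname{Star}(R)\cong\operatorname{Star}(\hat R)$. Completion preserves $k$, $e(R)$, the Gorenstein property and the algebra $(\mathfrak m:\mathfrak m)/\mathfrak m$. Moreover, $\bar R$ is finite if and only if $\hat R$ is reduced, and then normalization commutes with completion.

So, **in Sections 2–5, $R$ is a complete one-dimensional Cohen–Macaulay local ring that is not Gorenstein.** In particular, $e(R)\geq3$.

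Write $Q=Q_1\times\dots\times Q_s$ with each $Q_i$ local, and let $N$ be the nilradical of $Q$. Then $\bar R/N=V_1\times\dots\times V_s$, where the $V_i$ are discrete valuation rings finite over $R$. Let $\mathfrak J$ be the Jacobson radical of $\bar R$. A *finite overring* is a subring of $Q$ that contains $R$ and is module-finite over it. One such ring is
$$E=\mathfrak m:\mathfrak m=R:\mathfrak m,\qquad\text{and}\quad\dim_kE/R\ge2 .$$

Call $R$ *split* if $e(R)=3$ and $E$ is not local. In that case $E$ has a nontrivial idempotent $\varepsilon$, and $\mathfrak m=\varepsilon\mathfrak m\times(1-\varepsilon)\mathfrak m$. Since multiplicities add,
$$R=A\times_kV,\qquad e(A)=2,\quad V\text{ a discrete valuation ring}. \tag{2}$$

### Lattices

A *lattice* is a finitely generated submodule $L\subseteq Q$ with $QL=\varepsilon Q$ for an idempotent $\varepsilon$. Equivalently, it is a direct summand of a fractional ideal. Homomorphisms of lattices are multiplications by elements of $Q$. For a set $\mathcal X$ of lattices, put
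$$L^{\mathcal X}=\{u\in QL:\ bu\in X\text{ whenever }b\in Q,\ X\in\mathcal X\cup\{R\},\ bL\subseteq X\}.$$
This is a version of the double dual construction in [S1, §4]. The lattice $L^v:=L^{\varnothing}$ is the usual bidual of $L$.

On fractional ideals, $I\mapsto I^{\mathcal X}$ is a star operation. Every star operation has this form, with $\mathcal X$ its set of closed ideals, because the fractional ideals $X:I$ are generated by units of $Q$. The closure commutes with direct sums. Hence a star operation determines, and is determined by, its set of closed indecomposable lattices.

Reflexive lattices are always closed. Let $\nu$ be the number of isomorphism classes of nonreflexive indecomposable lattices. There are at most $\max(|k|,\aleph_0)$ fractional ideals, so
$$|\operatorname{Star}(R)|\le2^\nu\le2^{\max(|k|,\aleph_0)}. \tag{3}$$

Call $\mathcal X$ *independent* if $X^{\mathcal X\setminus\{X\}}\ne X$ for all $X\in\mathcal X$. As in [S2, §5], distinct subsets of $\mathcal X$ then give distinct star operations, so $|\operatorname{Star}(R)|\ge2^{|\mathcal X|}$.

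**Lemma 1.** *A fractional ideal $I$ with $R\subsetneq I\subseteq\bar R$ and $E\not\subseteq I$ is not reflexive.*

*Proof.* A generator of $I$ would be a unit of $\bar R$ with inverse in $R$, hence a unit of $R$. So $I$ is not principal, and $R:I=\mathfrak m:I$. This is an $E$-module, and therefore so is $I^v$. Thus $E\subseteq I^v$. ∎

**Lemma 2.** *Let $T\neq R$ be a finite overring, $\mathfrak c=R:T$, and $h=\ell_R(T/\mathfrak c)$. Let $\mathcal X$ be a set of pairwise nonisomorphic, nonreflexive, indecomposable lattices $L$, each satisfying $TL=\varepsilon_LT$ for an idempotent $\varepsilon_L\in T$. Then $\mathcal X$ is a union of at most $4^h$ independent sets.*

*Proof.* We have $\varepsilon_L\mathfrak c=\mathfrak cL\subseteq L$. Consider the pair
$$P(L)=\big(L/\varepsilon_L\mathfrak c\hookrightarrow\varepsilon_LT/\varepsilon_L\mathfrak c\big).$$
It is a module of length at most $2h$ over the triangular matrix ring attached to $R/\mathfrak c\to T/\mathfrak c$. Homomorphisms $L\to L'$ are the elements $b\in\varepsilon_L\varepsilon_{L'}T$ with $bL\subseteq L'$, and
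$$\operatorname{Hom}(P(L),P(L'))=\operatorname{Hom}(L,L')/\varepsilon_L\varepsilon_{L'}\mathfrak c .$$
The rings $\operatorname{End}(L)$ are local, so the modules $P(L)$ are indecomposable and pairwise nonisomorphic.

The Harada–Sai lemma [HS] says that a composite of $2^l-1$ nonisomorphisms between indecomposable modules of length at most $l$ is zero. So a composite $b:L\to L'$ of $4^h-1$ nonisomorphisms between members of $\mathcal X$ lies in $\varepsilon_{L'}\mathfrak c$. Since $\mathfrak cT^v$ is a $T$-module contained in $R$, it lies in $\mathfrak c$. As $L^v\subseteq T^v$, it follows that $bL^v\subseteq L'$.

For $u\in L^v\setminus L$, let $d(L,u)$ be the greatest length $r$ of a chain of nonisomorphisms $L=L_0\to\dots\to L_r$ in $\mathcal X$ whose composite sends $u$ outside $L_r$. Then $0\le d(L,u)<4^h$. Put $d(L)=\min_ud(L,u)$, and choose $u$ attaining the minimum.

If $L'\ne L$, $bL\subseteq L'$ and $bu\notin L'$, then $bu\in L'^v\setminus L'$ and
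$$d(L)\ge1+d(L',bu)>d(L').$$
So $u$ lies in the closure of $L$ with respect to the other members having the same value of $d$. Each level set of $d$ is therefore independent. ∎

If $R$ is reduced, take $T=\bar R$. Every lattice is then isomorphic to one with $TL=\varepsilon T$, and hence $\varepsilon\mathfrak c\subseteq L\subseteq\varepsilon T$. If $k$ is finite, there are finitely many of these. Thus in case 1 of Theorem A there are finitely many isomorphism classes of lattices, and we obtain the quantitative statement
$$4^{-h}\nu\le\log_2|\operatorname{Star}(R)|\le\nu<\infty. \tag{4}$$

## 3. Infinite residue fields

**Proposition 3.** *Suppose $k$ is infinite and $R$ has no independent family of cardinality $|k|$. Then either $R$ is reduced and satisfies (DR), or $R$ is nonreduced and split.*

*Proof.* We first prove the following claim.

$(\ast)$ *Let $T$ be a finite overring and $\mathfrak a$ an ideal of $T$ with $\mathfrak m\subseteq\mathfrak a\subseteq\operatorname{Jac}(T)$ and $E\not\subseteq R+\mathfrak a$. Then $B=T/\mathfrak a$ has dimension at most $3$ over $k$ and is not isomorphic to $k[x,y]/(x,y)^2$. In particular, $B$ is Gorenstein.*

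For a plane $W=\langle1,w\rangle\subseteq B$, let $I_W\subseteq T$ be its preimage. Then $TI_W=T$. At most one $I_W$ contains $E$. Since $I_W:I_W\subseteq I_W$, the ideal $I_W$ is indecomposable unless $W$ contains one of the finitely many nontrivial idempotents of $B$. By Lemmas 1 and 2, the $I_W$ must therefore fall into fewer than $|k|$ isomorphism classes.

An isomorphism $I_W\cong I_{W'}$ is given by a unit of $T$. Since $1\in W'$, either $W'=W$ or $W'=\langle1,(w-c)^{-1}\rangle$ for some $c\in k$. So each class lies in a closed subset of $\mathbb P(B/k)$ of dimension at most one. The $k$-points of a projective space cannot be covered by fewer than $|k|$ proper closed subsets, as one sees by induction on hyperplanes. Hence $\dim_kB\le3$. If $B=k[x,y]/(x,y)^2$, the planes $\langle1,x+cy\rangle$ give $|k|$ distinct rings $I_W$, and these are pairwise nonisomorphic as $R$-modules. This proves $(\ast)$.

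*Suppose $E$ is not local.* Let $a$ generate a reduction of $\mathfrak m$, and put $T=R[\mathfrak m/a]$ and $\mathfrak a=aT$. The ring $R+\mathfrak a$ has no nontrivial idempotent, so it does not contain $E$. By $(\ast)$, $e(R)=\dim_kT/aT\le3$, so $R$ is split.

If $R$ is also reduced, write $R$ as in (2), and let $a'$ generate a reduction of $\mathfrak m_A$. Then $\mathfrak m\bar R/\mathfrak m=a'\bar A/\mathfrak m_A$ is a quotient of $\bar A/A$, which is cyclic because $e(A)=2$. Also $\bar R$ is generated by $e(R)=3$ elements. So (DR) holds.

*Suppose $E$ is local*, with maximal ideal $\mathfrak n$. Applying $(\ast)$ to $(E,\mathfrak m)$ shows that $E/\mathfrak m$ is a cubic field extension of $k$ or is $k[x]/(x^3)$. If $E$ is a discrete valuation ring, then $\bar R=E$ and (DR) holds.

Otherwise $E'=\mathfrak n:\mathfrak n=E:\mathfrak n$ strictly contains $E$. Hence $\mathfrak n\ne\mathfrak m$ and $E/\mathfrak m=k[x]/(x^3)$. Put $\mathfrak m'=\mathfrak m:\mathfrak n\subseteq E$. Then $\mathfrak m'/\mathfrak m$ is the socle of $E/\mathfrak m$ and has length one. So $\mathfrak m$ is a faithful maximal Cohen–Macaulay $E$-module of type one, that is, a canonical module of $E$ [BH, 3.3.13]. By duality, $\mathfrak m':\mathfrak m'=E'$.

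Since $\dim_kE/\mathfrak m'=2$, claim $(\ast)$ applies to $(E',\mathfrak m')$ and gives $\dim_kE'/E=1$. Thus $E$ is Gorenstein, so $\mathfrak m=aE$ and $\mathfrak m'=aE'$ for some $a$. By $(\ast)$ again, $E'/aE'$ is Gorenstein, and hence so is $E'$. Its canonical module $E:E'=\mathfrak n$ is therefore principal, say $\mathfrak n=cE'$.

Now $\mathfrak n/\mathfrak m'$ has length one, so $\mathfrak p=(a/c)E'$ is a principal maximal ideal of $E'$. Moreover, $\mathfrak n/\mathfrak m'$ is a nonzero square-zero ideal of the three-dimensional algebra $E'/aE'$, supported at $\mathfrak p$. Any other local factor of this algebra is therefore $k$, and the corresponding maximal ideal of $E'$ is locally generated by $a$. Thus $E'$ is regular, $R$ is reduced, and $\bar R=E'$. Finally, $\dim_k\bar R/\mathfrak m\bar R=3$, and $\mathfrak m\bar R/\mathfrak m\cong E'/E$ is simple. So (DR) holds. ∎

## 4. Nonreduced completions

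Over a finite field, the families of Section 3 are finite. We replace the parameter $c\in k$ by the pole order of a nilpotent perturbation.

**Proposition 4.** *If $R$ is nonreduced and not split, it has an infinite independent family.*

The proof works for every residue field.

### 4.1. The case where $Q$ is not Gorenstein

Say $Q_1$ is not Gorenstein. Its socle $\Sigma$ has length at least two over $Q_1$, and $\Sigma^2=0$.

The Matlis dual of $Q/R=H^1_{\mathfrak m}(R)$ is the canonical module $\omega$. Choose $\lambda\in\omega$ that does not vanish on $E/R$. The module $\omega\otimes Q_1$ has the same length as $Q_1$ and is not cyclic, so the image of $\lambda$ in it has nonzero annihilator. As $\omega$ is torsion-free, $z\lambda=0$ for some nonzero $z\in R\cap\Sigma$. Then $\lambda$ vanishes on the minimal ideal $Z=zQ$. Hence we can fix
$$u\in E\setminus(R+Z).$$

The ring $E$ acts on $\Sigma$ through $V_1$. Let $\mathfrak p$ be the maximal ideal of $E$ lying under that of $V_1$. The $E$-module $M=\Sigma\cap(\mathfrak m+Z)=\Sigma\cap(R+Z)$ is proper in $\Sigma$, because $\Sigma/Z$ is not finitely generated over $R$. Every element of $\Sigma/M$ is killed by a power of $\mathfrak p$. So there is $x\in\Sigma\setminus M$ with $\mathfrak px\subseteq M$.

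Put $Z_1=Z\cap(E+Ex)$. Inductively choose $z_i\in Z\setminus Z_i$ with $\mathfrak pz_i\subseteq Z_i$, and put $Z_{i+1}=Z_i+Ez_i$. Define
$$X_i=\mathfrak m+Z_i+E(x+z_i),\qquad S_i=R+X_i .$$
Then $S_i$ is a local finite overring, and its maximal ideal $X_i$ is an $E$-module. We claim that
$$S_i\cap(E+Ex+Z_i)\subseteq R+Z. \tag{5}$$
Indeed, suppose $r+z'+c(x+z_i)$ lies in $E+Ex+Z_i$, where $r\in R$, $z'\in Z_i$ and $c\in E$. Then $cz_i\in Z_i$, so $c\in\mathfrak p$ and $cx\in R+Z$.

By (5), $S_i$ contains neither $u$, nor $x$, nor any $x+z_j$ with $j<i$. Consequently it does not contain $z_i$, which lies in $S_j$ for $j>i$. So the rings $S_i$ are pairwise incomparable.

Put $S_0=R$ and $X_0=\mathfrak m$. Suppose $bS_i\subseteq S_j$, where $i\ge1$, $j\ge0$ and $j\ne i$. Then $b$ is a nonunit of $S_j$, so $bu\in X_jE=X_j$. As $u\notin S_i$, the family $\{S_i\}_{i\ge1}$ is independent.

### 4.2. Duality when $Q$ is Gorenstein

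Now suppose $Q$ is Gorenstein. Then $R$ has a canonical fractional ideal $\omega$, which we scale so that $\omega\bar R=\bar R$. The map $I\mapsto\omega:I$ is an order-reversing involution, and $\omega:\omega=R$.

Let $\mathcal Y$ be a set of fractional ideals with $\omega\in\mathcal Y$. For a lattice $J$, let $\operatorname{tr}(\mathcal Y,J)$ be the sum of all submodules $bY\subseteq J$ with $b\in Q$ and $Y\in\mathcal Y$. For a fractional ideal $J$, we have $b(\omega:J)\subseteq\omega:Y$ if and only if $bY\subseteq J$. Hence
$$(\omega:J)^{\{\omega:Y\,\mid\, Y\in\mathcal Y\}}=\omega:\operatorname{tr}(\mathcal Y,J). \tag{6}$$
Put $J_0=\omega$. It suffices to find fractional ideals $J_1,J_2,\dots$ satisfying:

$(\dagger)$ *For each $j\ge1$, the submodules $bJ_i\subseteq J_j$ with $i\ge0$, $i\ne j$ have sum different from $J_j$.*

Say $Q_1$ is not reduced, and let $Z$ be its socle. Then $Z^2=0$, the ring $\bar R$ acts on $Z$ through $V_1$, and $Z\cong\operatorname{Frac}(V_1)$. The failure of the Gorenstein property gives
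$$b\omega\not\subseteq R+Z\qquad\text{for all }b\in\bar R^\times. \tag{7}$$
Otherwise $b\omega$ would contain a unit of the local ring $R+Z$, and after rescaling we would have $R\subseteq\omega\subseteq R+Z$. Then $\omega=R+(\omega\cap Z)$ would be a ring, so $\omega=\omega:\omega=R$.

Below we choose a finite overring $T\supseteq\omega$. Given $T$, let $t$ be a uniformizer of $V_1$, and choose $z_0\in Z$ with $T\cap Z\subseteq V_1z_0$. For $i\ge1$ put
$$z_i=t^{-i}z_0,\qquad Z_i=V_1z_{i-1}.$$
Then $T+Z_j$ is a ring and $(T+Z_j)\cap Z=Z_j$. Also $\mathfrak Jz_j=Z_j$ and $z_j\notin Z_j$.

### 4.3. The case $\mathfrak J\ne\mathfrak m+Z$ or $\bar R/\mathfrak J\ne k^s$

There is an element $x\in\bar R\setminus(R+Z)$ such that
$$\mathfrak mx\subseteq R+Z,\qquad R^\times+Rx\subseteq\bar R^\times .$$
If $\mathfrak J\ne\mathfrak m+Z$, lift a nonzero socle element of $\mathfrak J/(\mathfrak m+Z)$. Otherwise, lift an element $(0,\dots,\xi,\dots,0)$ of the product of fields $\bar R/\mathfrak J$, with $\xi\notin k$.

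Choose $T$ containing $\omega$ and $x$, and put
$$J_j=R+Z_j+R(x+z_j),\qquad P_j=\mathfrak m+Z_j+R(x+z_j).$$
We need three facts.

* We have $1\notin P_j$, and $J_j\setminus P_j\subseteq\bar R^\times$. Both follow from $R^\times+Rx\subseteq\bar R^\times$.
* We have $J_j\cap Z=Z_j$. Indeed, if $r,c\in R$ and $r+c(x+z_j)\in Z$, then $c\in\mathfrak m$. So $cz_j\in Z_j$ and $r+cx\in T\cap Z$.
* The module $F=R+Rx+Z$ equals $J_j+Z$ for all $j\geq1$, and $\ell_R(F/u(R+Z))=1$ for every $u\in F\cap\bar R^\times$. This is clear for $u=1$. In general, multiplication by $u$ is an automorphism of $T[u]+Z$, so $u(R+Z)$ and $R+Z$ have the same finite colength in that ring.

We show that $bJ_i\subseteq J_j$ with $i\ne j$ forces $bJ_i\subseteq P_j$. This gives $(\dagger)$.

Note that $b\in\bar R$, since $J_i\bar R=\bar R$. If $bJ_i\not\subseteq P_j$, then $bJ_i$ contains some $u\in\bar R^\times$, so $b\in\bar R^\times$. If $i\ge1$, then $Z_i=bZ_i\subseteq J_j\cap Z=Z_j$. Hence in all cases $i<j$, and $J_i\subseteq T+Z_j$. Consider
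$$u(R+Z)\subseteq bJ_i+Z\subseteq F .$$
The first inclusion is strict. For $i=0$ this is (7). For $i\ge1$, equality would give $F=b^{-1}u(R+Z)$, contrary to the third fact. Thus $bJ_i+Z=F$, and so
$$J_j=bJ_i+Z_j\subseteq b(T+Z_j).$$
Since $1\in J_j$, the element $b^{-1}$ lies in $T+Z_j$. It is a unit there, by integrality. Hence $x+z_j\in T+Z_j$, and so $z_j\in Z_j$, a contradiction.

### 4.4. The case $\mathfrak J=\mathfrak m+Z$ and $\bar R/\mathfrak J=k^s$

Here $N/Z$ is a $Q$-module that is finitely generated over $R$, so $N=Z$. Also $R$ surjects onto each $V_i$. Hence $e(R)=s+1$. By (7), $s\ge2$.

Suppose $s=2$. The module $(R+Z)/R$ is a quotient of $\operatorname{Frac}(V_1)$ and has simple socle. Since $\dim_kE/R\ge2$, we get $E\not\subseteq R+Z$. So $E$ surjects onto $k\times k$, and $R$ is split, which was excluded. Thus $s\ge3$.

Choose $T\supseteq\omega$ with $T+Z=\bar R$. Then $\operatorname{Jac}(T)=\mathfrak m+(T\cap Z)$. Therefore $\mathfrak a_j=\mathfrak m+Z_j$ is an ideal of $T_j=T+V_1z_j$, and
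$$T_j/\mathfrak a_j=k[z]/(z^2)\times k^{s-1},$$
where $z$ is the class of $z_j$. Let $J_j\subseteq T_j$ be the preimage of the plane
$$W=\{(\alpha+\beta z,\ \alpha+\beta,\ \beta,\dots,\beta):\alpha,\beta\in k\}.$$
This plane maps isomorphically onto its image $\bar W$ in $\bar R/\mathfrak J=k^s$. We have $TJ_j=T_j$ and $T\omega=T$. So if $bJ_i\subseteq J_j$, then $b\in T_j$.

*Suppose $i>j$.* Then $bz_i\in T_j\cap Z=V_1z_j$, so the image $\bar b\in k^s$ has first coordinate zero. Thus $\bar b\bar W\subseteq k(0,1,\dots,1)$. Applying this to $(1,1,0,\dots,0)$ and then to $(0,1,\dots,1)$ gives $\bar b=0$. Hence $bJ_i\subseteq J_j\cap\mathfrak J=\mathfrak a_j$.

*Suppose $i<j$.* The image $U$ of $J_i$ in $T_j/\mathfrak a_j$ lies in $k^s$, and $\dim U\ge2$. Indeed, $U=\bar W$ if $i\ge1$. If $i=0$ and $U$ were a line, it would be spanned by a unit, contradicting (7).

The first projection is injective on $W$, and its image on $bU$ has dimension at most one. So $bU$ is zero or a line $kw$. In the latter case, the coordinate functionals of $U$ at all positions where $w$ is nonzero are nonzero and proportional. Since $\dim U\ge2$, some coordinate of $w$ vanishes. There are two possibilities:

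* $kw$ is the line $\beta=0$, and coordinates $1,2$ of $U$ are proportional;
* $kw$ is the line $\alpha+\beta=0$, and coordinates $1,3,\dots,s$ of $U$ are proportional.

Neither occurs for $U=\bar W$. For $i=0$, at most one occurs, since $\dim U\ge2$. So the images in $W$ of all the $bJ_i$ span at most a line. This proves $(\dagger)$, and with it Proposition 4. ∎

## 5. The countable case

**Proposition 5.** *If $R$ is nonreduced and split, then $|\operatorname{Star}(R)|=\aleph_0$.*

*Proof.* Write $R=A\times_kV$ as in (2). Since $A$ is nonreduced of multiplicity two, $Q(A)$ is local of length two and $A_{\mathrm{red}}$ is a discrete valuation ring. Let $Z$ be the nilradical of $Q(A)$, so that $\bar A=A+Z$. Let $t\in A$ lift a uniformizer of $A_{\mathrm{red}}$, and let $z_0$ generate $A\cap Z$. For $n\ge0$, put $z_n=t^{-n}z_0$ and $A_n=A+Az_n$.

A fractional $A$-ideal can be scaled to lie between $A$ and $\bar A$, and it is then one of the $A_n$. Let $I$ be an indecomposable fractional $R$-ideal, scaled so that $(A\times V)I=A_n\times V$. Then $I/\mathfrak mI$ is a proper subspace of $(A_n/\mathfrak m_AA_n)\times k$ that surjects onto both factors. So it is the graph of a nonzero functional on $A_n/\mathfrak m_AA_n$.

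This algebra is $k$ for $n=0$, and $k[z_n]/(z_n^2)$ for $n\ge1$. Up to units, the functional is the coefficient of $1$ or the coefficient of $z_n$. Hence every indecomposable lattice is isomorphic to $0\times V$ or to a member of one of the three sequences
$$A_n\times0,\qquad R_n=A_n\times_kV,\qquad C_n=R(1,0)+R(z_n,1),$$
where $n\ge1$ in the last sequence.

The ring $Q$ is Gorenstein, so (6) and (7) apply. Given a star operation, let $\mathcal Y=\{\omega:I\mid I\text{ closed}\}$. Call a lattice $J$ *generated* if $\operatorname{tr}(\mathcal Y,J)=J$. By (6), the operation is determined by its generated indecomposable lattices. A lattice that is a sum of homomorphic images of generated lattices is generated.

In each of the three sequences, the generated members form an interval of indices. For the first two, this holds because $A_n$ is an $A_l$-module and $R_n$ is an $R_l$-module when $l\le n$. For the third, let $l<n<p$. Then $(1,0)C_l$ and $(t^{p-n},1)C_p$ lie in $C_n$, and they contain $(1,0)$ and $(z_n,1)$ respectively. So their sum is $C_n$. There are countably many triples of intervals, hence at most countably many star operations.

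Finally, take $\mathcal Y=\{\omega,R_n\}$. Then $R_n$ is generated. If $l<n$, no submodule $bR_n\subseteq R_l$ contains a unit of the local ring $R_l$. By (7), no submodule $b\omega\subseteq R_l$ does either. So $R_l$ is not generated. By (6), we obtain infinitely many star operations. ∎

**Proof of Theorem A.** Pass to the completion. Case 1 is (4), and case 2 is Proposition 5. In case 3, the upper bound is (3). The lower bound follows from Proposition 3 if $k$ is infinite, and from Proposition 4 if $k$ is finite. ∎

**Proof of Corollary C.** A star operation is determined by the ideal classes that it closes. In case 1 of Theorem A there are finitely many ideal classes, as noted before (4). This gives everything except the assertion about overrings. An overring $T$ is Noetherian by the Krull–Akizuki theorem, so each of its fractional ideals is extended from a fractional ideal of $R$. Hence $T$ also has finitely many ideal classes. ∎

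## 6. Proof of Theorem B

In dimension one, combine (1) with Theorem A. It remains to construct $2^{\aleph_0}$ star operations when $R$ has a prime $P$ of height at least two.

Let $K=\operatorname{Frac}R$, and let $(A,\mathfrak n)$ be the completion of $R_P$. Choose a minimal prime $\mathfrak q$ of $A$ with $\dim A/\mathfrak q\ge2$. By flatness, $R$ embeds in $A/\mathfrak q$. Put
$$H=H^0_P(K/R_P)=H^1_{\mathfrak n}(A).$$
By local duality, $\dim A/\operatorname{ann}H\le1$ [BH, 8.1.1]. So there is $c\in\operatorname{ann}H\setminus\mathfrak q$.

By Cohen's theorem, $A/\mathfrak q$ is finite over a complete regular local subring, with regular parameters $x,y,\dots$. For real $\alpha>0$, take the monomial valuation that gives $y$ weight $\alpha$ and the other parameters weight $1$. Extend it to a real valuation $w_\alpha$ of $\operatorname{Frac}(A/\mathfrak q)$. It is nonnegative on $A$ and positive on $\mathfrak n$. Let $V_\alpha\supseteq R_P$ be its valuation ring in $K$. Then
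$$I\longmapsto I^v\cap IV_\alpha$$
is a star operation on $R$. We show that these operations are distinct.

Let $\alpha<i/j<\beta$, with $i,j$ positive integers. Lift $x,y$ to $A$, and put $f=cx^i$ and $g=cy^j$. Choose $r$ so large that, for both $w_\alpha$ and $w_\beta$, the values on $\mathfrak n^r$ exceed those of $f$ and $g$. Choose $f',g'\in R_P$ congruent to $f,g$ modulo $\mathfrak n^r$, and put $I=(f'R_P+P^rR_P)\cap R$. Then $IV_\gamma=f'V_\gamma$ for $\gamma=\alpha,\beta$, and therefore $g'\in IV_\beta\setminus IV_\alpha$.

If $b\in K$ and $bI\subseteq R_P$, the class of $b$ in $K/R_P$ lies in $H$. It is killed by $\mathfrak n^r$ and by $c$, hence by $g'$. Thus $g'\in(IR_P)^v=I^vR_P$. After multiplying $g'$ by an element of $R\setminus P$, we may assume $g'\in I^v$. The operations attached to $\alpha$ and $\beta$ therefore differ on $I$. ∎

## 7. Proof of Theorem D

We may again assume that $R$ is complete. For a subspace $W\subseteq B$, let $I_W$ be its preimage in $\bar R$. As in [S1, §6], every fractional ideal is isomorphic to some $I_W$. Put $k=\mathbb F_q$ and
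$$G=B^\times/k^\times,\qquad M=\binom n{\lfloor n/2\rfloor}_q,\qquad \mathcal N=M/|G| .$$
We must show that $\log_2|\operatorname{Star}(R)|\sim\mathcal N$. By passing to subsequences, it suffices to treat two regimes:

* **(I)** $n\ge5$ is fixed and $q\to\infty$;
* **(II)** $n\to\infty$ and $q$ is arbitrary.

In both, $nq^{-\delta n}\to0$ for every fixed $\delta>0$.

We use the standard bounds $q^{d(n-d)}\le\binom nd_q\le4q^{d(n-d)}$. They imply that $k^m$ has at most $Cq^{\lfloor m^2/4\rfloor}$ subspaces, for an absolute constant $C$. Also $|G|\le2q^{n-1}$.

The algebra $B$ is a product of rings $\mathbb F_{q^e}[X]/(X^f)$. Hence $B\otimes\bar k$ is generated by one element as an algebra. Moreover, $B$ has a basis such that every ideal is spanned by a subset of it. So $B$ has at most $\binom n\rho$ ideals of dimension $\rho$. Viewing elements of $B$ as multiplication operators, we get
$$\#\{b\in B:\operatorname{rank}(b-\lambda)=\rho\text{ for some }\lambda\in k\}\le\binom n\rho q^{\rho+1}. \tag{8}$$

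### 7.1. The lower bound

We use the familiar fact that a nonzero map between stable objects of equal slope is an isomorphism. Let $d=\lfloor n/2\rfloor$. Call a $d$-dimensional subspace $W$ *stable* if
$$\dim(W\cap J)<\tfrac dn\dim J\quad\text{for every ideal }J\neq0,B .$$

Let $J$ be such an ideal, of dimension $j$, and put $r=\lceil dj/n\rceil$. The proportion of $W$ with $\dim(W\cap J)\ge r$ is at most
$$\binom jr_q\binom{n-r}{d-r}_q\Big/\binom nd_q\le16q^{-r(n-d-j+r)}\le16q^{-j(n-j)/5}.$$
Here we used $n-d-j+r\ge(n-d)(n-j)/n$ and $d(n-d)\ge n^2/5$. Summing over $J$, the proportion of subspaces that are not stable is at most $32\sum_{i\ge1}(nq^{-n/10})^i=o(1)$. So there are at least $(1-o(1))\mathcal N$ orbits of stable subspaces.

Let $W,W'$ be stable, and note that $WB=B$. If $b\in B$ is a nonzero nonunit, then
$$\dim bW=d-\dim(W\cap\operatorname{ann}b)>\tfrac dn\dim bB>\dim(W'\cap bB).$$
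So $bW\subseteq W'$ forces $b=0$ or $W'\in GW$. Likewise $bW\subseteq k$ forces $b=0$: otherwise $1\in bW$, so $b$ is a unit and $d=1$.

Choose one $W$ from each stable orbit. Suppose $b\in Q$ maps $I_W$ into $R$ or into another chosen $I_{W'}$. Then $b\in\bar R$, since $I_W\bar R=\bar R$. By the above, $b\in\mathfrak m$, so $b$ maps all of $\bar R$ into the target. The chosen ideals are therefore independent, and $\log_2|\operatorname{Star}(R)|\ge(1-o(1))\mathcal N$.

### 7.2. The action of $G$ on subspaces

For a linear operator $b$ on $k^n$, let $\operatorname{Inv}(b)$ be its number of invariant subspaces. Put $c(b)=\max_f\dim\ker f(b)/\deg f$, where $f$ runs over irreducible polynomials. If $c(b)>n/2$, then $b-\lambda$ has rank $n-c(b)$ for some $\lambda\in k$.

**Lemma 6.**

(a) *If $b-\lambda$ has rank $\rho$, then $\operatorname{Inv}(b)\le C^2q^{(\rho^2+(n-\rho)^2)/4}$.*

(b) *We have $\operatorname{Inv}(b)\le C^nq^{\lfloor nc(b)/4\rfloor}$. If $c(b)=1$, then $\operatorname{Inv}(b)\le C^n$.*

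*Proof.* Let $u\in k[b]$. An invariant subspace $W$ is determined by the invariant subspace $Y=uW$ of $\operatorname{im}u$, together with the invariant subspace $W/Y$ of $u^{-1}(Y)/Y$. The latter space has dimension $\dim\ker u$ and is killed by $u$. Taking $u=b-\lambda$ gives (a).

Now take $u=f(b)$, with $f$ irreducible of degree $g$ and $\dim\ker u=gm>0$. Given $Y$, there are at most $Cq^{g\lfloor m^2/4\rfloor}$ choices for $W/Y$. Iterating on $\operatorname{im}u$ gives
$$\operatorname{Inv}(b)\le C^nq^{\sum g_i\lfloor m_i^2/4\rfloor},\qquad\text{where }\sum g_im_i=n\text{ and }m_i\le c(b).$$
This proves (b). ∎

**Lemma 7.** $\sum_{1\ne b\in G}\operatorname{Inv}(b)=o(M)$.

*Proof.* By (8) and Lemma 6(a), the contribution of the elements with $c(b)>n/2$, divided by $M$, is at most
$$2C^2\sum_{1\le\rho<n/2}n^\rho q^{1/4-\rho(n-\rho-2)/2}\le2C^2\sum_{\rho\ge1}(nq^{-n/24})^\rho=o(1).$$
Here $n\ge5$ gives $n-\rho-2\ge\max(1,n/6)$.

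In regime (II), the remaining elements contribute at most $2q^{n-1}C^nq^{n^2/8}=o(M)$.

In regime (I), the elements with $c(b)=1$ contribute $O(q^{n-1})=o(M)$. An element with $c(b)\ge2$ is a zero of $\det(1,b,\dots,b^{n-1})$. This polynomial is nonzero, because $B\otimes\bar k$ has an algebra generator. So $G$ contains $O(q^{n-2})$ such elements. Those with $2\le c(b)\le n/2$ therefore contribute $O(q^\theta)$, where $\theta=n-2+\lfloor n\lfloor n/2\rfloor/4\rfloor$. For $n=5$ we have $\theta=5<6$. For $n\ge6$ we have $\theta\le n-2+n^2/8<(n^2-1)/4$. In both cases $q^\theta=o(M)$. ∎

By Burnside's lemma, uniformly over $G$-invariant sets $\mathcal S$ of subspaces,
$$|\mathcal S/G|\le|\mathcal S|/|G|+o(\mathcal N). \tag{9}$$
In particular, the total number $\Omega$ of orbits is $O(\mathcal N)$.

Fix $a\ge1$, and let $D$ be the interval of integers $d$ with $2\le d\le n-2$ and $|d-n/2|\le a$. A *cover* of $W$ is a subspace that contains $W$ with codimension one. Let $\gamma(W)$ be the probability that two independent uniformly random covers of $W$ lie in the same $G$-orbit.

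**Lemma 8.** *For $d\in D$, the average of $\gamma(W)$ over all subspaces $W$ of dimension $d-1$ is $o(1)$.*

*Proof.* The two covers $U,U'$ coincide with probability at most $q^{d-n}=o(1)$. Conditional on $U\ne U'$, the subspace $U$ is uniform, and $U'$ is uniform among the $d$-dimensional subspaces that meet $U$ in dimension $d-1$. There are $q\binom d1_q\binom{n-d}1_q\ge q^{n-1}$ of these. So the conditional probability that $U'\in GU$ is at most $2\pi$, where $\pi$ is the probability that
$$\dim(U+bU)\le d+1$$
for uniform $b\in B$ and uniform $U$. We show that $\pi=o(1)$.

In regime (I), choose a random basis $u_1,\dots,u_d$ of $U$. The condition says that all $(d+2)$-minors of $(u_1,\dots,u_d,bu_1,\dots,bu_d)$ vanish. Over $\bar k$, it fails when $b$ is an algebra generator and $U=\langle1,b^2,b^3,\dots,b^d\rangle$. So some minor is a nonzero polynomial of bounded degree, and $\pi=O(1/q)$.

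In regime (II), the condition implies that $U$ is invariant under $b+r$, for one of the at most $q^{2n}$ operators $r$ of rank at most one. If $c(b+r)>7n/8$ for some such $r$, then some $b-\lambda$ has rank at most $n/8+1$. By (8), for large $n$ the proportion of such $b$ is at most
$$q^{2-7n/8}\sum_{\rho\le n/8+1}\binom n\rho\le q^{2-7n/8}\,2^{3n/5}=o(1).$$
For every other $b$, Lemma 6(b) bounds the proportion of $U$ satisfying the condition by $q^{2n}C^nq^{7n^2/32-n^2/4+a^2}=o(1)$. ∎

### 7.3. The upper bound

A star operation is determined by the family $\mathcal C=\{W: I_W\text{ is closed}\}$. This family is $G$-invariant and closed under intersection. We count all such families by a container argument in the style of Kleitman and Winston [KW]. The analogous count for subsets of a finite set, without a group action, is due to Alekseev [Al].

If $W\notin\mathcal C$, then at most one cover of $W$ lies in $\mathcal C$.

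Fix an integer $t\ge2$, and start with $\mathcal U$ equal to the set of all subspaces. Repeat the following step as long as possible. Choose $W\notin\mathcal C$ whose covers meet more than $t$ orbits in $\mathcal U$, and delete these orbits from $\mathcal U$, sparing the one in $\mathcal C$ if there is one.

Each step deletes at least $t$ orbits, so there are at most $\Omega/t$ steps. The final $\mathcal U$ is determined by the set of orbits of the chosen $W$ and the set of spared orbits. So it has at most $2^{2H(1/t)\Omega}$ possible values, where $H$ is the binary entropy function.

Let $\mathcal U^+$ be the set of subspaces whose covers meet more than $t$ orbits in the final $\mathcal U$. It is determined by $\mathcal U$, and by construction
$$\mathcal U^+\subseteq\mathcal C\subseteq\mathcal U .$$

Let $\alpha_d$ and $\alpha_d^+$ be the proportions of $d$-dimensional subspaces that lie in $\mathcal U$ and $\mathcal U^+$. If $W\notin\mathcal U^+$, the Cauchy–Schwarz inequality shows that the proportion of its covers in $\mathcal U$ is at most $\sqrt{t\gamma(W)}$. A random cover of a random subspace is uniformly distributed. So Lemma 8 gives
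$$\alpha_{d+1}\le\alpha_d^++o(1)\qquad(d+1\in D).$$
Telescoping over the interval $D$, which has bounded length, yields
$$\sum_{d\in D}(\alpha_d-\alpha_d^+)\le1+o(1).$$

Each dimension contains at most $M$ subspaces, and the dimensions outside $D$ contain $(O(2^{-a})+o(1))M$ subspaces in total. By (9), $\mathcal U\setminus\mathcal U^+$ consists of at most $(1+O(2^{-a})+o(1))\mathcal N$ orbits. Given $\mathcal U$, the family $\mathcal C$ is determined by which of these orbits it contains. Therefore
$$\log_2|\operatorname{Star}(R)|\le\big(1+O(2^{-a})+O(H(1/t))+o(1)\big)\mathcal N,$$
with absolute implied constants. Since $a$ and $t$ can be taken arbitrarily large, this proves the asymptotic formula.

For fixed $n$ and $q\to\infty$, we have $|B^\times|\sim q^n$ and $M\sim q^{\lfloor n^2/4\rfloor}$. This gives the last assertion of Theorem D. ∎

## References

[Al] V. B. Alekseev, *On the number of intersection-closed families of subsets*, Diskret. Mat. 1 (1989).

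[Ba] H. Bass, *On the ubiquity of Gorenstein rings*, Math. Z. 82 (1963), 8–28.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[HS] M. Harada and Y. Sai, *On categories of indecomposable modules I*, Osaka J. Math. 7 (1970).

[HMP1] E. Houston, A. Mimouni and M. H. Park, *Noetherian domains which admit only finitely many star operations*, J. Algebra 366 (2012), 78–93.

[HMP2] E. Houston, A. Mimouni and M. H. Park, *Star operations on overrings of Noetherian domains*, J. Pure Appl. Algebra 220 (2016).

[HP] E. Houston and M. H. Park, *A characterization of local Noetherian domains which admit only finitely many star operations: the infinite residue field case*, J. Algebra 407 (2014).

[KW] D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982).

[Le] C. Lech, *A method for constructing bad Noetherian local rings*, in Lecture Notes in Math. 1183, Springer, 1986.

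[LW] G. J. Leuschke and R. Wiegand, *Cohen–Macaulay Representations*, Amer. Math. Soc., 2012.

[Ma] E. Matlis, *Reflexive domains*, J. Algebra 8 (1968).

[Mi] A. Mimouni, *Finitely star regular domains*, arXiv:2109.00219.

[S1] D. Spirito, *Multiplicative closure operations on ring extensions*, arXiv:1910.13869.

[S2] D. Spirito, *Asymptotic for the number of star operations on one-dimensional Noetherian domains*, J. Korean Math. Soc. 58 (2021), 1239–1260.

[S3] D. Spirito, *Star operations on Kunz domains*, Int. Electron. J. Algebra 25 (2019), 171–185.

[S4] D. Spirito, *Jaffard families and localizations of star operations*, arXiv:1610.01442.
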